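\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\al}{\alpha}\newcommand{\ot}{\otimes}\newcommand{\un}[1]{\mathring{#1}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Homology of nilpotent loop algebras}
\author{Claude}
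\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fn$ be the positive nilpotent subalgebra of a Kac--Moody algebra of finite or affine type other than $A_1^{(1)}$, and let $L$ be the corresponding subalgebra of a twisted or untwisted affine or toroidal Lie algebra. The known presentations of $L$ control its homology in degrees one and two. We describe the homology in all degrees. In a weight of height $n$, the group $H_k(L)$ is $\Ext^{n-k}_S(I,S)$, where $S$ is the coordinate ring of a space of colored divisors and $I$ is the ideal of an explicit reduced subvariety, the wheel variety. In finite type the same holds for $\fn[t]$. As an application, in types $A$, $D$, $E$ we obtain a closed formula for the graded character of $H_k(\fn[t])$ in every weight with coefficients at most two, and a Weyl group criterion for its non-vanishing.
\end{abstract}
\maketitle

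\section{Introduction and main results}

\subsection{The main result}
Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix of finite or affine type, not of type $A_1^{(1)}$. Let $\fg$ be the derived Kac--Moody algebra of $A$, let $\fn$ be the subalgebra generated by the Chevalley generators $e_i$, and put $Q_+=\bigoplus_i\N\al_i$. We work in either of the following two cases, and write $R=\C[X]$ in both.

\smallskip
\noindent\emph{The loop case.} Here $X=\C^\times$, and $\hn$ is the subalgebra generated by the elements $e_i\ot t^m$, $m\in\Z$, in the universal central extension of $\fg\ot\C[t^{\pm1}]$. Let $\mu$ be a permutation of $I$ of order $N$ preserving $A$, and put $\xi=e^{2\pi\sqrt{-1}/N}$. We let $L\subset\hn$ be the fixed subalgebra of the automorphism
\[\widehat\mu:\ e_i\ot t^m\mapsto \xi^{-m}e_{\mu(i)}\ot t^m.\]

\noindent\emph{The current case.} Here $A$ is of finite type, $X=\C$, $\mu=1$ and $L=\hn=\fn[t]$.

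\smallskip
We consider the problem of describing the homology $H_k(L)$, with trivial coefficients, for all $k$. For $\fn$ itself the answer is classical.

\begin{thm}[Kostant \cite{K}]\label{kostant}
Let $A$ be of finite type. The weight space $H_k(\fn)_\beta$ is one-dimensional if $\beta=\rho-w\rho$ for an element $w$ of length $k$ in the Weyl group, and is zero otherwise.
\end{thm}

The weight spaces of $H_k(L)$ are usually infinite dimensional, and we describe them as modules over a commutative ring. The group $\Gamma=\Z/N\Z$ acts freely on $I\times X$, with generator $(i,x)\mapsto(\mu(i),\xi x)$. Let $Y$ be the quotient curve and $[i,x]$ the image of $(i,x)$. There is one component $Y_o$ for each $\mu$-orbit $o\subset I$. The algebra $L$ is graded by the tuples $\beta=(\beta_o)$ of non-negative integers. For $\beta\neq0$ put
\[n=|\beta|=\sum_o\beta_o,\qquad X_\beta=\prod_o\Sym^{\beta_o}Y_o,\qquad S_\beta=\C[X_\beta].\]
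The points of $X_\beta$ are effective divisors on $Y$. The ring $S_\beta$ acts naturally on $H_k(L)_\beta$; see \S\,3.1.

\begin{dfn}
A \emph{wheel} is a divisor $(1-a_{ij})[i,x]+[j,x]$ with $a_{ij}<0$ and $x\in X$. The \emph{wheel variety} $Z_\beta\subset X_\beta$ is the closed set of divisors that contain a wheel. We denote its radical ideal by $I_\beta\subset S_\beta$.
\end{dfn}

In the current case $S_\beta$ is the ring of polynomials in variables $z_{i,1},\dots,z_{i,\beta_i}$, $i\in I$, that are symmetric in each color $i$. The ideal $I_\beta$ consists of those that vanish whenever $z_{i,1}=\dots=z_{i,1-a_{ij}}=z_{j,1}$ with $a_{ij}<0$. In this case we also put
\[N_\beta=\sum_i\binom{\beta_i}{2}+\sum_{i<j,\ a_{ij}\neq0}\beta_i\beta_j.\]
Our main result is the following.

\begin{thm}\label{main}
For every weight $\beta$ of height $n\ge1$ and every $k$, there is an isomorphism of $S_\beta$-modules
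\[H_k(L)_\beta\ \cong\ \Ext^{\,n-k}_{S_\beta}(I_\beta,S_\beta).\]
In the current case, degree $d$ on the right corresponds to degree $d+N_\beta$ in $t$ on the left.
\end{thm}

Thus $H_n(L)_\beta$ is free of rank one, and for $k<n$
\[H_k(L)_\beta\cong\Ext^{\,n-k+1}_{S_\beta}(\C[Z_\beta],S_\beta).\]
In particular, the homology in weight $\beta$ is concentrated in degree $n$ exactly when $Z_\beta$ is empty.

For an infinite family of weights the theorem can be made fully explicit. Let $A$ be of type $A$, $D$ or $E$, and suppose that $\beta_i\le2$ for all $i$. Call $i$ \emph{thick} if $\beta_i=2$. We define a forest $F_\beta$ with two kinds of vertices:
\begin{itemize}
\item a vertex $v_i$ of degree $2$ for each thick $i$;
\item a vertex $u_{ij}=u_{ji}$ for each edge $\{i,j\}$ of the Dynkin diagram with $\beta_i\beta_j\geq2$, of degree $2$ if both ends are thick and of degree $1$ otherwise.
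\end{itemize}
Here ``degree'' refers to a grading, not to valency. The edges of $F_\beta$ are the pairs $\{v_i,u_{ij}\}$.

For a set $\sigma$ of vertices, let $F_\sigma$ be the induced subforest, and define $r(\sigma)\in\N\cup\{\infty\}$ recursively. Put $r(\emptyset)=0$, and $r(\sigma)=\infty$ if $F_\sigma$ has an isolated vertex. Otherwise choose a leaf of $F_\sigma$, delete its neighbor $b$ and all neighbors of $b$ to obtain $\sigma'$, and put $r(\sigma)=1+r(\sigma')$. The result does not depend on the choices (Lemma \ref{forest}).

\begin{thm}\label{explicit}
Let $A$ be of type $A$, $D$ or $E$, and let $0\neq\beta\in Q_+$ have height $n$ and all coefficients at most $2$.
\begin{enumerate}
\item[(a)] The Hilbert series of $H_k(\fn[t])_\beta$, with respect to the degree in $t$, is
\[\frac{q^{N_\beta}}{\prod_i\prod_{s=1}^{\beta_i}(1-q^s)}\ \sum_{\sigma:\ r(\sigma)=n-k}\ \prod_{a\in\sigma}\big(q^{-\deg a}-1\big).\]
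\item[(b)] We have $H_k(\fn[t])_\beta\neq0$ if and only if there are Weyl group elements $w_1,\dots,w_m$ with
\begin{equation}\label{decomp}
\beta=\sum_a(\rho-w_a\rho),\qquad k=\sum_a\ell(w_a).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{main} covers all weights, but it describes the homology as a module and does not give a closed character formula. We obtain such a formula only for the weights in Theorem \ref{explicit}. The ``if'' part of (b) holds for all weights and all finite types (Proposition \ref{nonvanish}). We do not know whether the ``only if'' part does.
\end{rem}

\subsection{The main motivation}
Garland and Lepowsky \cite{GL} extended Theorem \ref{kostant} to Kac--Moody algebras. Their theorem applies to the standard nilpotent subalgebra of an affine Lie algebra. The algebra $L$ belongs to a different triangular decomposition, the one used in Drinfeld's realization, and it is not covered.

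The general results on $H_k(L)$ that we know of concern $k\le2$. A presentation of $L$ bounds $H_2(L)$. Presentations were obtained by Enriquez \cite{E} in the untwisted case, by Damiani \cite{Da} for twisted affine algebras, and by Chen, Jing, Kong and Tan \cite{CJKT} in the twisted toroidal setting. The second homology of arbitrary current algebras was studied by Zusmanovich \cite{Z} and by Neeb and Wagemann \cite{NW}.

In higher degrees, Hanlon \cite{H} conjectured a product formula for the homology of certain truncated current algebras. For semisimple Lie algebras it was proved by Fishel, Grojnowski and Teleman \cite{FGT}, and Hanlon and Wachs \cite{HW} obtained partial results for the Heisenberg algebra. Kumar \cite{Ku} showed that it fails for maximal nilpotent subalgebras in general. So one should not expect to read off $H_*(\fn[t])$ from $H_*(\fn)$ by a product formula. Theorem \ref{main} identifies the object that does determine it.

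Wheel conditions go back to Feigin and Stoyanovsky \cite{FS} and to Feigin and Odesskii \cite{FO}, where they describe dual spaces of enveloping algebras and their quantizations. What is new here is that the $\Ext$ modules of the same ideal compute the Lie algebra homology.

\subsection{The structure of our proof}
We regard the Chevalley--Eilenberg complex of $L$ as a complex of coherent sheaves on $X_\beta$. Its term of degree $k$ is Cohen--Macaulay of dimension $k$. Consequently its Grothendieck dual is a single module $W$, and the homology is $\Ext^{n-k}(W,S_\beta)$. It remains to identify $W$.

For this we localize. Near a given divisor, the complex is a tensor product of untwisted complexes, one for each cluster of points. This shows that the first homology controls the torsion of $W$, and that the second homology controls the primary decomposition of $W$ as an ideal. The presentation of $\hn$ then forces $W\cong I_\beta$.

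The view of Lie algebra homology as a factorizable complex on divisors is due to Beilinson and Drinfeld \cite{BD}. The use of locality to reduce twisted currents to untwisted ones appears, in vertex algebra form, in \cite{L,CJKT}.

In \S\,2 we recall the presentation of $\hn$ and describe the spaces $X_\beta$. In \S\,3 we study the complex and state its factorization property. Theorem \ref{explicit} is deduced from Theorem \ref{main} in \S\,4. The commutative algebra that we need is collected in \S\,5, and \S\,6 contains the proofs of Theorem \ref{main} and of the factorization property.

All algebras are over $\C$, and unadorned tensor products are over $\C$. A ring accent, as in $\un X_\gamma$, $\un S_\gamma$, $\un Z_\gamma$, $\un I_\gamma$ for $\gamma\in Q_+$, indicates the object defined with $\mu=1$. We write $\bar\gamma$ for the weight of $L$ obtained by summing the coefficients of $\gamma$ over $\mu$-orbits.

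\section{Preliminaries}

\subsection{The Lie algebra $\hn$}
Identify $R^{\ot p}$ with the ring of functions in $z_1,\dots,z_p$. For $F\in R^{\ot p}$, define $[e_{i_1},\dots,e_{i_p}](F)$ by linearity from
\[[e_{i_1},\dots,e_{i_p}](f_1\ot\dots\ot f_p)=[e_{i_1}\ot f_1,[\dots,[e_{i_{p-1}}\ot f_{p-1},e_{i_p}\ot f_p]\dots]].\]
We use the following untwisted presentation.

\begin{thm}[{\cite{E}; see also \cite[\S\,6.3]{CJKT}}]\label{presentation}
In the loop case, $\hn$ is generated by the space $\bigoplus_ie_i\ot R$, with defining relations
\begin{align}
&[e_i,e_j]\big((z_1-z_2)F\big)=0\quad\text{if }a_{ij}\ne0,\qquad [e_i,e_j](F)=0\quad\text{if }a_{ij}=0,\label{locality}\\
&[\underbrace{e_i,\dots,e_i}_{1-a_{ij}},e_j](F)=0\quad\text{if }a_{ij}<0,\label{serre}
\end{align}
where $F$ is arbitrary.
\end{thm}

These relations clearly also hold in the current case. We need one more fact about the loop case; see \cite{MRY} and \cite[\S\,3.1]{CJKT}. In finite type $\hn=\fn\ot R$. In affine type $X_\wp^{(r)}$, the algebra $\hn$ is a central extension of $\fn\ot R$. The kernel has one basis vector in each degree in $t$ and each weight $pr\delta$, where $p\geq1$ and $\delta$ is the null root. In particular, every subspace of $\hn$ of fixed weight and fixed degree in $t$ is finite dimensional.

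For $\varphi\in\C[I\times X]$, there is a derivation $D_\varphi$ of $\hn$ with
\[D_\varphi(e_i\ot f)=e_i\ot\varphi(i,\cdot)f.\]
In the current case this is clear. In the loop case it follows from Theorem \ref{presentation}, since on the free Lie algebra $D_\varphi$ multiplies the function $F$ in $[e_{i_1},\dots,e_{i_p}](F)$ by $\sum_a\varphi(i_a,z_a)$. The $D_\varphi$ commute with one another. For $\varphi\in\C[Y]=\C[I\times X]^\Gamma$ they commute with $\widehat\mu$, and so act on $L$.

\subsection{Spaces of colored divisors}
Each $Y_o$ is isomorphic to $X$. Hence $S_\beta$ is a polynomial ring in $n$ variables, some of which are inverted in the loop case. In particular it is regular and factorial. It is generated by the power sums
\[p_\varphi\Big(\sum_ay_a\Big)=\sum_a\varphi(y_a),\qquad\varphi\in\C[Y].\]

For $\gamma=\sum_i\gamma_i\al_i\in Q_+$ and $x\in X$, put $\gamma\cdot x=\sum_i\gamma_i[i,x]$. Since $\Gamma$ acts freely on $X$, every $D\in X_\beta$ can be written as
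\begin{equation}\label{clusters}
D=\gamma^1\cdot x_1+\dots+\gamma^m\cdot x_m,\qquad 0\ne\gamma^a\in Q_+,
\end{equation}
with $x_1,\dots,x_m$ in distinct $\Gamma$-orbits. We call the summands the \emph{clusters} of $D$. A cluster is \emph{simple} if its weight is a simple root. The divisors with at most $m$ clusters form a closed set of dimension at most $m$.

For $a_{ij}<0$ put $\gamma_{ij}=(1-a_{ij})\al_i+\al_j$, so that the wheels are the divisors $\gamma_{ij}\cdot x$. If $\bar\gamma_{ij}\le\beta$, let $Z_{ij}\subset X_\beta$ be the set of divisors containing $\gamma_{ij}\cdot x$ for some $x$. It is the image of $X\times X_{\beta-\bar\gamma_{ij}}$ under a finite map. So it is closed and irreducible, of codimension $1-a_{ij}\ge2$, and $Z_\beta$ is the union of the $Z_{ij}$.

Note that $\gamma_{kl}\le\gamma_{ij}$ implies $(k,l)=(i,j)$. Hence $\un Z_{\gamma_{ij}}$ is the image of the closed immersion $x\mapsto\gamma_{ij}\cdot x$, and is a smooth curve.

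\begin{lem}\label{etale}
Let $D$ be as in \eqref{clusters}. The addition map $\pi:\prod_a\un X_{\gamma^a}\to X_\beta$ is \'etale at $D'=(\gamma^a\cdot x_a)_a$. Near $D'$, the set $\pi^{-1}(Z_\beta)$ is the union of the preimages of the sets $\un Z_{\gamma^a}$.
\end{lem}
\begin{proof}
The map $I\times X\to Y$ is \'etale and sends the points $(i,x_a)$ to distinct points. This gives the first assertion. Now consider the tuples of divisors in which points from different factors lie over different $\Gamma$-orbits of $X$, and points from one factor lie over the same orbit only if they lie over the same point. They form a neighborhood of $D'$. A wheel lies over a single orbit, and $\mu$ preserves $A$. So on this neighborhood a wheel in the sum comes from a wheel in one factor.
\end{proof}

\section{The Chevalley--Eilenberg complex of $L$}

\subsection{The module structure}
Let $C_\beta$ be the weight $\beta$ part of the Chevalley--Eilenberg complex of $L$. Its terms are $C_{\beta,k}=(\Lambda^kL)_\beta$ for $1\le k\le n$. The derivations $D_\varphi$, $\varphi\in\C[Y]$, act on $C_\beta$ and commute with the differential.

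\begin{prp}\label{CM}
The assignment $p_\varphi\mapsto D_\varphi$ makes $C_\beta$ a complex of finitely generated $S_\beta$-modules. Moreover,
\[\Ext^j_{S_\beta}(C_{\beta,k},S_\beta)=0\qquad\text{for }j\ne n-k.\]
The module $C_{\beta,n}$ has rank one, and the other terms are torsion modules.
\end{prp}
\begin{proof}
For $\gamma\in Q_+$, the space $\hn_\gamma$ is a quotient of a finite direct sum of copies of $R^{\ot|\gamma|}$, one for each ordering of the colors. On each copy $D_\varphi$ acts as multiplication by the symmetric function $p_\varphi$. Hence $\hn_\gamma$ is a finitely generated $\un S_\gamma$-module. The maps $\un X_\gamma\to X_{\bar\gamma}$ are finite, and $L_\beta$ is a direct summand of $\bigoplus_{\bar\gamma=\beta}\hn_\gamma$. So $L_\beta$ is a finitely generated $S_\beta$-module.

We claim that $L_\beta$ is zero or Cohen--Macaulay of pure dimension one. In the current case $L_\beta=\fn_\beta\ot\C[t]$, and $S_\beta$ acts through its restriction to the curve $\{\beta\cdot x\}$, so the claim is clear. In the loop case $L_\beta$ is graded by the degree in $t$, with finite dimensional pieces. The ring $S_\beta$ contains a homogeneous unit $u$ of positive degree, namely the product of the coordinates of the points of a divisor. Thus $L_\beta$ is free of finite rank over $\C[u^{\pm1}]$, and the claim follows.

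If $\beta^1+\dots+\beta^k=\beta$, then $L_{\beta^1}\ot\dots\ot L_{\beta^k}$ is zero or Cohen--Macaulay of pure dimension $k$ over $\bigotimes_aS_{\beta^a}$. The addition map is finite and pulls $p_\varphi$ back to the sum of the $p_\varphi$. So the same holds over $S_\beta$. The module $C_{\beta,k}$ is a direct summand of a finite sum of such tensor products. Hence it is zero or Cohen--Macaulay of pure dimension $k$. As $S_\beta$ is regular, the vanishing of $\Ext$ follows.

Finally, $C_{\beta,n}=\bigotimes_o\Lambda^{\beta_o}\C[Y_o]$ is a module of skew-symmetric functions, and so has rank one.
\end{proof}

\subsection{Homology in low degrees}
The following lemma concerns the untwisted algebra only.

\begin{lem}\label{low}
Let $0\ne\gamma\in Q_+$.
\begin{enumerate}
\item[(a)] If $\gamma$ is simple, then $H_*(\hn)_\gamma$ is the module $\un S_\gamma$, placed in degree one. Otherwise $H_k(\hn)_\gamma=0$ for $k\le1$.
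\item[(b)] If $|\gamma|\ge3$ and $H_2(\hn)_\gamma\ne0$, then $\gamma=\gamma_{ij}$ for some $i,j$ with $a_{ij}<0$.
\item[(c)] If $\gamma=\gamma_{ij}$, then $H_2(\hn)_\gamma\cong\un S_\gamma/\un I_\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $\hn$ is generated in the simple weights.

In the loop case, (b) follows from Theorem \ref{presentation}, since by Hopf's formula $H_2$ is spanned by the classes of the defining relations. For the current case, observe that the complex of $\fn\ot\C[t^{\pm1}]$ in weight $\gamma$ is the localization of that of $\fn[t]$ to the divisors avoiding $0$. The support of $H_2(\fn[t])_\gamma$ is invariant under the translations $t\mapsto t+c$. So it is empty if this localization vanishes, and (b) follows.

We prove (c). Put $b=-a_{ij}\geq1$. The kernel of $\hn\to\fn\ot R$ has no weight $\le\gamma$. This is clear in finite type, and when $|I|\ge3$ because $\delta$ has full support. In the remaining type $A_2^{(2)}$ we have $r=2$, whereas $\al_j$ occurs only once in $\gamma$.

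The space $\fn_{s\al_i+\al_j}$ is spanned by $(\ad e_i)^se_j$, which is non-zero for $0\le s\le b$ and zero for $s=b+1$. Hence $\un C_{\gamma,1}=0$, and for $2\le k\le b+2$
\[\un C_{\gamma,k}\cong\Lambda^{k-1}(R)\ot R=\Lambda_R^{k-1}(R\ot R).\]
For $k\geq3$ the differential is, up to sign, contraction with the multiplication map $R\ot R\to R$. Since this map is surjective, the image of $\un C_{\gamma,3}$ is its kernel. Therefore $H_2(\hn)_\gamma\cong R$. On this quotient $D_\varphi$ acts as multiplication by $\sum_l\gamma_l\varphi(l,t)$, which is the restriction of $p_\varphi$ to the curve $\un Z_\gamma$.
\end{proof}

\subsection{Factorization}
Let $D$ and $D'$ be as in Lemma \ref{etale}, and put $S'=\bigotimes_a\un S_{\gamma^a}$. That lemma identifies the completion of $S_\beta$ at $D$ with the completion of $S'$ at $D'$. Denote this ring by $\widehat S$. The next result will be proved in \S\,6.2.

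\begin{prp}\label{factor}
There is an isomorphism of complexes of $\widehat S$-modules
\[C_\beta\ot_{S_\beta}\widehat S\ \cong\ \big(\un C_{\gamma^1}\ot\dots\ot\un C_{\gamma^m}\big)\ot_{S'}\widehat S.\]
\end{prp}

By the K\"unneth formula and the flatness of completion, it gives
\begin{equation}\label{kunneth}
H_k(L)_\beta\ot_{S_\beta}\widehat S\ \cong\bigoplus_{k_1+\dots+k_m=k}\Big(\bigotimes_aH_{k_a}(\hn)_{\gamma^a}\Big)\ot_{S'}\widehat S.
\end{equation}
Combining this with Lemma \ref{low}(a), we obtain the following.

\begin{cor}\label{support}
Suppose that $D\in\Supp H_k(L)_\beta$ has $m$ clusters, of which $s$ are not simple. Then $k\ge m+s$. If equality holds, then $H_2(\hn)_\gamma\ne0$ for the weight $\gamma$ of each non-simple cluster.
\end{cor}

\section{Explicit characters in simply-laced type}
In this section we are in the current case. We deduce Theorem \ref{explicit} from Theorem \ref{main}.

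\begin{prp}\label{nonvanish}
Let $A$ be of any finite type. If $\beta\ne0$ and $k$ are as in \eqref{decomp}, then $H_k(\fn[t])_\beta\ne0$.
\end{prp}
\begin{proof}
We may assume that all $w_a\ne1$. Put $\gamma^a=\rho-w_a\rho$. Since $\fn$ is a retract of $\fn[t]$, Theorem \ref{kostant} shows that $H_{\ell(w_a)}(\fn[t])_{\gamma^a}\ne0$. The support of this module is closed and invariant under scalings and translations of $t$. So it contains $\gamma^a\cdot x$ for every $x$. Now apply \eqref{kunneth} with distinct points $x_a$.
\end{proof}

For a finite graph $F$, let $\Ind(F)$ be the simplicial complex of its independent sets. The next two lemmas are known; see \cite{EH} and \cite{M} respectively. We include their short proofs. We regard the empty space as the sphere $S^{-1}$.

\begin{lem}\label{forest}
Let $F_\sigma$ be a forest. If $r(\sigma)=\infty$, then $\Ind(F_\sigma)$ is contractible. Otherwise it is homotopy equivalent to $S^{r(\sigma)-1}$, and $F_\sigma$ has an induced matching with $r(\sigma)$ edges.
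\end{lem}
\begin{proof}
If there is an isolated vertex, the complex is a cone. Otherwise let $a$ be a leaf with neighbor $b$, and let $\sigma'$ be as in the definition of $r$. The independent sets avoiding $b$ form a cone with apex $a$, and the star of $b$ is a cone. These two subcomplexes cover $\Ind(F_\sigma)$ and meet in $\Ind(F_{\sigma'})$. So $\Ind(F_\sigma)$ is homotopy equivalent to the suspension of $\Ind(F_{\sigma'})$. No vertex of $\sigma'$ is adjacent to $a$ or $b$, so the successive edges $\{a,b\}$ form an induced matching.
\end{proof}

\begin{lem}\label{monomial}
Let $F$ be a graph with vertex set $V$, let $B=\C[x_a:a\in V]$, and let $J$ be the intersection of the ideals $(x_a,x_b)$ over the edges $\{a,b\}$. The multigraded Hilbert series of $\Ext^j_B(J,B)$ is
\[\sum_{\sigma\subset V}\dim\widetilde H^{j-1}(\Ind F_\sigma)\prod_{a\in\sigma}x_a^{-1}\prod_{a\notin\sigma}\frac1{1-x_a}.\]
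\end{lem}
\begin{proof}
Let $\Delta$ be the poset of independent sets, including $\emptyset$. Write $x^U=\prod_{a\in U}x_a$. A monomial lies in $J$ exactly when the complement of its support belongs to $\Delta$. Consider the complex with terms
\[P_p=\bigoplus_{\tau_0\subsetneq\dots\subsetneq\tau_p\text{ in }\Delta}x^{V\setminus\tau_0}B\]
and the simplicial differential. In a multidegree with support $U$, it is the chain complex of the poset $\{\tau\in\Delta:\tau\supset V\setminus U\}$. This poset has a least element if $V\setminus U\in\Delta$, and is empty otherwise. Hence $P_\bullet$ is a free resolution of $J$.

The complex $\Hom_B(P_\bullet,B)$ lives in multidegrees with all entries at least $-1$. Fix one, and let $\sigma$ be the set of entries equal to $-1$. In this multidegree we obtain the relative cochain complex of $(\Delta,\Delta')$, where $\Delta'=\{\tau\in\Delta:\tau\cap\sigma\ne\emptyset\}$. The poset $\Delta$ is contractible, and $\tau\mapsto\tau\cap\sigma$ retracts $\Delta'$ onto the poset of non-empty faces of $\Ind(F_\sigma)$. So the $j$th cohomology is $\widetilde H^{j-1}(\Ind F_\sigma)$.
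\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
(a) Write the polynomial $\prod_a(t-z_{i,a})$ as $t-s_i$ if $\beta_i=1$, and as $(t-s_i)^2-v_i$ if $\beta_i=2$. Then $S_\beta$ is the polynomial ring in the $s_i$ and $v_i$, of degrees $1$ and $2$. For the vertices $u_{ij}$ of $F_\beta$, define elements of $S_\beta$ by
\[u_{ij}=\begin{cases}(s_i-s_j)^2-v_i-v_j&\text{if $i$ and $j$ are thick},\\ s_i-s_j&\text{if $\beta_i=2$ and $\beta_j=1$}.\end{cases}\]
For thick $i$, the variety $Z_{ij}$ is given by the conditions that $v_i=0$ and that $s_i$ is a root of the polynomial of color $j$. Its ideal is $(v_i,u_{ij})$, since these equations define a smooth variety.

The Dynkin diagram is a tree, so the differences $s_i-s_j$ along its edges are linearly independent. Modulo the $v_i$, the $u_{ij}$ are powers of these differences. Hence the $v_i$ and $u_{ij}$ form a homogeneous regular sequence, and $S_\beta$ is free over the polynomial subring $B$ that they generate. By flatness $I_\beta=JS_\beta$, where $J\subset B$ is the ideal of Lemma \ref{monomial} for $F_\beta$. Therefore
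\[\Ext^j_{S_\beta}(I_\beta,S_\beta)=\Ext^j_B(J,B)\ot_BS_\beta.\]
Its Hilbert series is that of $\Ext_B^j(J,B)$ multiplied by
\[\prod_{a}\big(1-q^{\deg a}\big)\Big/\prod_i\prod_{s=1}^{\beta_i}(1-q^s),\]
where $a$ runs over the vertices of $F_\beta$. Part (a) now follows from Theorem \ref{main} and Lemmas \ref{forest} and \ref{monomial}.

(b) One direction is Proposition \ref{nonvanish}. Suppose that $H_k(\fn[t])_\beta\ne0$. By (a) and Lemma \ref{forest}, the forest $F_\beta$ has an induced matching with $n-k$ edges. For an edge $\{v_i,u_{ij}\}$ of the matching, call $i$ a \emph{center} and $j$ its \emph{target}. The centers are distinct and thick. Since the matching is induced, no center is a target.

For a target $j$, let $T_j$ be the set of its centers. They are neighbors of $j$, and hence pairwise non-adjacent. Let $w_j$ be the product of the simple reflections at the nodes of $T_j$, multiplied on the right by the simple reflection at $j$. Then
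\[\rho-w_j\rho=\al_j+2\sum_{i\in T_j}\al_i,\qquad\ell(w_j)=|T_j|+1.\]
The sum of these weights is at most $\beta$. Complete it to $\beta$ by simple roots, that is, by simple reflections. For $w_j$ the height exceeds the length by $|T_j|$. So the total length is $n-\sum_j|T_j|=k$, and we obtain \eqref{decomp}.
\end{proof}

\begin{rem}
For $\fg=\mathfrak{sl}_4$ and $\beta=2(\al_1+\al_2+\al_3)$, the forest $F_\beta$ is a path with five vertices of degree $2$, and $N_\beta=11$. The non-zero homology groups are $H_4$, $H_5$ and $H_6$, with Hilbert series
\[\frac{q(1+q)}{(1-q)^2},\qquad\frac{q^5(3+q^2)}{(1-q)^3(1-q^2)},\qquad\frac{q^{11}}{(1-q)^3(1-q^2)^3}.\]
\end{rem}

\section{Basics on duality}
In this section $S$ is a finitely generated regular $\C$-algebra which is a domain of dimension $n$, and all modules are finitely generated.

\begin{lem}\label{dual}
Let $C$ be a bounded complex of $S$-modules such that $\Ext^j_S(C_k,S)=0$ for $j\ne n-k$. Then there is a module $W$ with
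\[H_k(C)\cong\Ext_S^{n-k}(W,S)\qquad\text{for all }k.\]
The rank of $W$ equals that of $C_n$. If $S$ and $C$ are graded, so are $W$ and these isomorphisms.
\end{lem}
\begin{proof}
Place $C_k$ in cohomological degree $n-k$. Applying $\mathrm R\Hom_S(-,S)$ to this single term gives a complex whose cohomology is concentrated in degree zero. Filtering $C$ by its terms, we see that $\mathrm R\Hom_S(C,S)$ is a module $W$ in degree zero. It has a filtration with quotients $\Ext^{n-k}_S(C_k,S)$, and these are torsion for $k\ne n$. Since $S$ is regular, biduality gives $C\simeq\mathrm R\Hom_S(W,S)$.
\end{proof}

\begin{lem}\label{ass}
Let $M$ be an $S$-module and $\fp$ a prime of height $h$.
\begin{enumerate}
\item[(a)] If $\fp$ is associated to $M$, then $\Ext^h_S(M,S)_\fp\ne0$.
\item[(b)] If $M_\fp$ has finite length, then $\Ext^h_S(M,S)_\fp$ has the same length.
\end{enumerate}
\end{lem}
\begin{proof}
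By local duality over the regular local ring $S_\fp$, the module $\Ext^h_S(M,S)_\fp$ is Matlis dual to the largest finite length submodule of $M_\fp$; see \cite[\S\,3.5]{BH}. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{factor}}

\subsection{Proof of Theorem \ref{main}}
We assume Proposition \ref{factor} for the moment. Put $S=S_\beta$ and $H_k=H_k(L)_\beta$. By Proposition \ref{CM} and Lemma \ref{dual}, there is a module $W$ of rank one with
\begin{equation}\label{HW}
H_k\cong\Ext^{n-k}_S(W,S).
\end{equation}

\begin{lem}
The module $W$ is torsion-free.
\end{lem}
\begin{proof}
Suppose that $W$ has an associated prime $\fp$ of height $h\ge1$. By Lemma \ref{ass} and \eqref{HW}, the support of $H_{n-h}$ contains the variety $V(\fp)$, which has dimension $n-h$. A general point of $V(\fp)$ has $m\ge n-h$ clusters. If $s$ of them are not simple, Corollary \ref{support} gives $n-h\ge m+s$. Hence $s=0$ and $m=n-h$. But $s=0$ means that $m=n$, a contradiction.
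\end{proof}

So $W$ embeds in its double dual $W^{**}$, with equality in codimension one. The module $W^{**}$ is reflexive of rank one, and hence free because $S$ is factorial. Thus $W=JW^{**}$ for an ideal $J$ that is contained in no prime of height at most one. Since $W^*=H_n$, we can rewrite \eqref{HW} as
\begin{equation}\label{HJ}
H_k\cong\Ext_S^{n-k}(J,S)\ot_SH_n,\qquad H_n\cong S.
\end{equation}
In particular, for $h\ge2$,
\begin{equation}\label{HSJ}
H_{n-h+1}\cong\Ext_S^h(S/J,S).
\end{equation}
We now show that $J=I_\beta$. Let $\fp_{ij}$ be the prime ideal of $Z_{ij}$.

\begin{lem}\label{primes}
Every associated prime of $S/J$ is one of the $\fp_{ij}$.
\end{lem}
\begin{proof}
Let $\fp$ be an associated prime, of height $h\geq2$. By Lemma \ref{ass} and \eqref{HSJ}, the support of $H_{n-h+1}$ contains $V(\fp)$. A general point $D$ of $V(\fp)$ has $m\ge n-h$ clusters. If $s$ of them are not simple, then $n-h+1\ge m+s$ by Corollary \ref{support}. We cannot have $s=0$, since then $m=n$. Hence $s=1$ and $m=n-h$.

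The unique non-simple cluster therefore has a weight $\gamma$ of height $h+1\ge3$, and $H_2(\hn)_\gamma\ne0$ by the equality case of the corollary. By Lemma \ref{low}(b), $\gamma=\gamma_{ij}$ with $1-a_{ij}=h$. So $D$ lies in a variety $Z_{ij}$ of codimension $h$. There are finitely many such varieties, and they cover a dense subset of $V(\fp)$. Hence $V(\fp)$ is one of them.
\end{proof}

\begin{lem}\label{length}
If $\bar\gamma_{ij}\le\beta$, then $(S/J)_{\fp_{ij}}$ has length one.
\end{lem}
\begin{proof}
Put $\fp=\fp_{ij}$ and $h=1-a_{ij}$. Choose $D\in Z_{ij}$ with one cluster of weight $\gamma_{ij}$ and $n-h-1$ simple clusters. By Lemma \ref{etale}, the variety $Z_\beta$ is smooth of codimension $h$ at $D$. So it coincides with $Z_{ij}$ near $D$, and
\[\fp\widehat S=\un I_{\gamma_{ij}}\widehat S.\]
In particular, $Z_{ij}$ is not properly contained in any $Z_{kl}$. By Lemma \ref{primes}, no associated prime of $S/J$ is properly contained in $\fp$. Hence $(S/J)_\fp$ has finite length.

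By \eqref{kunneth} and Lemma \ref{low}(a),(c),
\[H_{n-h+1}\ot_S\widehat S\cong\widehat S/\fp\widehat S.\]
Completion is faithfully flat, so the localization of $H_{n-h+1}$ at $D$ is cyclic with annihilator generated by $\fp$. Thus $(H_{n-h+1})_\fp$ has length one. The assertion follows from \eqref{HSJ} and Lemma \ref{ass}(b).
\end{proof}

By Lemmas \ref{primes} and \ref{length}, the primary decomposition of $J$ is $\bigcap\fp_{ij}=I_\beta$. Together with \eqref{HJ}, this proves the isomorphism of Theorem \ref{main}.

In the current case \eqref{HJ} respects the gradings, so it remains to find the degree of a generator of $H_n$. The space $C_{\beta,n}$ consists of the polynomials in the $z_{i,a}$ that are skew-symmetric in each color. The differential has one component for each pair of adjacent nodes $i,j$ in the support of $\beta$. Up to a non-zero constant, this component is restriction to $z_{i,1}=z_{j,1}$. Hence $H_n$ is generated by
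\[\prod_i\prod_{a<b}(z_{i,a}-z_{i,b})\prod_{i<j,\ a_{ij}\ne0}\ \prod_{a,b}(z_{i,a}-z_{j,b}),\]
which has degree $N_\beta$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Proposition \ref{factor}}
For a finite set $\Sigma\subset X$ and $p\ge1$, put $f=\prod_{x\in\Sigma}(t-x)$. Let $K_p(\Sigma)$ be the ideal of $\hn$ generated by the spaces $e_i\ot f^pR$. It is stable under all $D_\varphi$. We write $K_p(x)$ when $\Sigma=\{x\}$.

\begin{lem}\label{split}
The natural map $\hn/K_p(\Sigma)\to\bigoplus_{x\in\Sigma}\hn/K_p(x)$ is an isomorphism of Lie algebras.
\end{lem}
\begin{proof}
We have $R/f^pR=\bigoplus_xR_x$ with $R_x=R/(t-x)^pR$. Let $\fa_x$ be the subalgebra of $\hn/K_p(\Sigma)$ generated by the spaces $e_i\ot R_x$. For $x\ne x'$, the element $z_1-z_2$ is invertible in $R_x\ot R_{x'}$. So \eqref{locality} shows that $[\fa_x,\fa_{x'}]=0$. Hence the $\fa_x$ are ideals, and they span the quotient.

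On the weight $\gamma$ part of $\fa_x$, the operator $D_\varphi$ has the single eigenvalue $\sum_i\gamma_i\varphi(i,x)$. For $\gamma\ne0$, these functions of $\varphi$ are distinct for distinct $x$. So the sum of the $\fa_x$ is direct. Finally, $\hn/K_p(x)$ is the quotient by the $\fa_{x'}$ with $x'\ne x$.
\end{proof}

Now let $\Sigma$ be stable under $\Gamma$, so that $K_p(\Sigma)$ is stable under $\widehat\mu$. Put $L^{(p)}=L/(L\cap K_p(\Sigma))$. Let $\mathfrak b_\beta\subset S_\beta$ be the ideal of the finite set of divisors supported on the image of $I\times\Sigma$.

\begin{lem}\label{cofinal}
The kernels of the maps $C_{\beta,k}\to(\Lambda^kL^{(p)})_\beta$, $p\geq1$, define the $\mathfrak b_\beta$-adic topology on $C_{\beta,k}$.
\end{lem}
\begin{proof}
Let $\bar\gamma=\beta$. As in Proposition \ref{CM}, write $\hn_\gamma$ as a quotient of a finite direct sum $M$ of copies of $R^{\ot n}$. The ideal $K_p(\Sigma)$ is spanned by the Lie monomials with at least one entry in some $e_i\ot f^pR$. Hence $K_p(\Sigma)\cap\hn_\gamma$ is the image of
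\[\big(f(z_1)^p,\dots,f(z_n)^p\big)M.\]
Since $\Sigma$ is $\Gamma$-stable, the ideals $(f(z_1),\dots,f(z_n))$ and $\mathfrak b_\beta R^{\ot n}$ have the same zero set $\Sigma^n$. So the subspaces $K_p(\Sigma)\cap\hn_\gamma$ define the $\mathfrak b_\beta$-adic topology. Averaging over $\Gamma$ gives the assertion for $k=1$.

It follows that on $L_{\beta^1}\ot\dots\ot L_{\beta^k}$ the corresponding kernels define the adic topology of the ideal generated by the $\mathfrak b_{\beta^a}$. The zero set of this ideal is the preimage of $V(\mathfrak b_\beta)$ under addition of divisors. So this is the $\mathfrak b_\beta$-adic topology. We conclude by antisymmetrizing.
\end{proof}

We can now finish the proof. Let $D$ be as in \eqref{clusters}, and take $\Sigma=\bigcup_a\Gamma x_a$. The group $\Gamma$ permutes the summands in Lemma \ref{split} freely. Taking invariants, we obtain Lie algebra isomorphisms
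\[L^{(p)}\cong\bigoplus_{a=1}^m\hn/K_p(x_a).\]
They are compatible as $p$ varies, and they commute with $D_\varphi$ for $\varphi\in\C[Y]$.

The Chevalley--Eilenberg complex of a direct sum is the tensor product of the complexes of the summands. Hence the weight $\beta$ part of the complex of $L^{(p)}$ is
\[\bigoplus_{(\eta^1,\dots,\eta^m)}\ \bigotimes_a\Lambda^\bullet\big(\hn/K_p(x_a)\big)_{\eta^a},\]
where the sum is over the tuples in $Q_+$ with $\sum_a\overline{\eta^a}=\beta$. Each summand is finite dimensional. As an $S_\beta$-module it is supported at the point $\sum_a\eta^a\cdot x_a$, and distinct tuples give distinct points. So the part supported at $D$ is the summand with $\eta^a=\gamma^a$.

Pass to the inverse limit over $p$. By Lemma \ref{cofinal}, the limit of the parts supported at $D$ is $C_\beta\ot_{S_\beta}\widehat S$. By the same lemma, applied with $\mu=1$ and $\Sigma=\{x_a\}$, the limit of the chosen summands is the completion of $\bigotimes_a\un C_{\gamma^a}$ at $D'$. The resulting isomorphism is continuous and commutes with the power sums $p_\varphi$, which generate $S_\beta$. It is therefore $\widehat S$-linear. This proves Proposition \ref{factor}.\qed

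\begin{thebibliography}{CJKT}
\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.
\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge Univ. Press, 1993.
\bibitem[CJKT]{CJKT} F. Chen, N. Jing, F. Kong and S. Tan, \emph{Drinfeld type presentations of loop algebras}, arXiv preprint, 2019.
\bibitem[Da]{Da} I. Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. 51 (2015).
\bibitem[EH]{EH} R. Ehrenborg and G. Hetyei, \emph{The topology of the independence complex}, European J. Combin. 27 (2006).
\bibitem[E]{E} B. Enriquez, \emph{PBW and duality theorems for quantum groups and quantum current algebras}, J. Lie Theory 13 (2003).
\bibitem[FO]{FO} B. Feigin and A. Odesskii, \emph{Quantized moduli spaces of the bundles on the elliptic curve and their applications}, in: Integrable structures of exactly solvable two-dimensional models of quantum field theory, Kluwer, 2001.
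\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. 28 (1994).
\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski and C. Teleman, \emph{The strong Macdonald conjecture and Hodge theory on the loop Grassmannian}, Ann. of Math. 168 (2008).
\bibitem[GL]{GL} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976).
\bibitem[H]{H} P. Hanlon, \emph{Some conjectures and results concerning the homology of nilpotent Lie algebras}, Adv. Math. 84 (1990).
\bibitem[HW]{HW} P. Hanlon and M. Wachs, \emph{On the property M conjecture for the Heisenberg Lie algebra}, J. Combin. Theory Ser. A 99 (2002).
\bibitem[K]{K} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem[Ku]{Ku} S. Kumar, \emph{Homology of certain truncated Lie algebras}, Contemp. Math. 248 (1999).
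\bibitem[L]{L} H. Li, \emph{A new construction of vertex algebras and quasi-modules for vertex algebras}, Adv. Math. 202 (2006).
\bibitem[MRY]{MRY} R. Moody, S. Eswara Rao and T. Yokonuma, \emph{Toroidal Lie algebras and vertex representations}, Geom. Dedicata 35 (1990).
\bibitem[M]{M} M. Musta\c t\u a, \emph{Local cohomology at monomial ideals}, J. Symbolic Comput. 29 (2000).
\bibitem[NW]{NW} K.-H. Neeb and F. Wagemann, \emph{The second cohomology of current algebras of general Lie algebras}, Canad. J. Math. 60 (2008).
\bibitem[Z]{Z} P. Zusmanovich, \emph{The second homology group of current Lie algebras}, Ast\'erisque 226 (1994).
\end{thebibliography}

\end{document}
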